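\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}

\title[Rigidity of rank-one Dubrovin-Zhang brackets]{Hodge classes, kappa classes, and rigidity of the Poisson bracket of rank-one Dubrovin-Zhang hierarchies}
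\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dubrovin-Zhang bracket of a rank-one cohomological field theory with a flat unit is either constant, or else its non-constant part is unbounded in the genus, in the order, in the degree, and in the number of jet variables involved. We also remove the flat unit axiom from the classification of constant brackets due to Blot, Carlet, Makris, and Shadrin. Besides the Calabi-Yau triple Hodge classes, exactly one more family appears, given by Pixton's polynomials in the kappa classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The construction of Dubrovin and Zhang~\cite{DZ} assigns a Hamiltonian integrable hierarchy to a semi-simple cohomological field theory (CohFT), see~\cite{BPS,DLYZ}. The hierarchy comes with a preferred dependent variable, a second logarithmic derivative of the partition function. In this variable the Poisson bracket is in general an infinite series with non-constant coefficients.

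For the theories of rank one with a flat unit, Dubrovin, Liu, Yang, and Zhang conjectured in~\cite{DLYZ} that the bracket is constant exactly for the triple Hodge classes subject to the Calabi-Yau condition. The constancy for these classes follows from~\cite{LYZZ}, and the converse was recently proved by Blot, Carlet, Makris, and Shadrin~\cite[Thm.~5.1]{BCMS}. For every other theory they find a non-constant term in the lowest genus where the theory leaves the Calabi-Yau family. This leaves room for brackets that are, say, polynomial in the dependent variable, or constant in all large genera. It also does not cover the theories that involve $\kappa$ classes, whose unit is not flat.

The purpose of this paper is to strengthen their theorem in both directions. For a flat unit we show that if the non-constant part of the bracket has bounded genus, or bounded order, or bounded degree, or involves finitely many jet variables, then the theory is a Calabi-Yau triple Hodge class. It is even enough that the fourth jet variable does not occur linearly. For a non-flat unit we show that there is exactly one family of theories with a constant bracket, and that a bound on the genus, on the order, or on the jet variables again forces constancy.

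The new family consists of the rescalings of the class that Pixton used to write down $\kappa$ relations on the moduli spaces of curves of compact type, see~\cite[Sec.~3.4]{Pixton} and~\cite[Sec.~1.1]{KN}. The integrable system behind it is classical. Its primary flow is the dressing chain~\cite{VS}, and its genus $0$ potential is the quartic one, related to the $q$-deformed KdV hierarchy in~\cite{LQWZ,LQZ-Legendre}. Our contribution in this case is that there are no further examples. Note that classification results up to Miura transformations, such as~\cite{HI}, do not address these questions, since all our brackets are Miura equivalent to $\p_x$.

Our method is different from the one of~\cite{BCMS}, which rests on the DR/DZ correspondence. We transport Hirota's two-soliton solution of KdV along the Faber-Pandharipande equation, and read off a closed formula, in all genera, for the terms of the bracket that are at most linear in the jet variables. Under a finiteness assumption the Jacobi identity forces the ingredients of this formula to be algebraic functions, and we then study their singularities. The bound on the degree is treated separately, through a Lie algebra structure on the kernel of a Poisson operator.

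\subsection{Organization of the paper}
In Sec.~\ref{sec:classes} we parametrize the theories and list the known properties of their potentials. In Sec.~\ref{sec:statements} we define the bracket and state the main results, Thms.~\ref{thm:flat} and~\ref{thm:nonflat}. In Sec.~\ref{sec:formula} we compute the quasilinear part of the bracket, and the whole bracket for Pixton's class. In Sec.~\ref{sec:obstructions} we prove the two theorems.

\section{Hodge and kappa classes}\label{sec:classes}

By a rank-one CohFT we mean a system of symmetric even classes $\Omega_{g,n}\in H^*(\oM_{g,n},\CC)$ that factorize under both types of gluing maps. We assume semi-simplicity, that is, $\Omega_{0,3}\neq0$, and we multiply $\Omega_{g,n}$ by $\Omega_{0,3}^{2-2g-n}$ to have $\Omega_{0,3}=1$. By~\cite{Teleman}, see also~\cite{MZ}, all such theories are of the form
\begin{align}\label{eq:CohFT}
\Omega_{g,n}=\Cl_{g,n}\cdot\exp\Big(\sum_{j\geq1}\sigma_j\kappa_j\Big),\qquad
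\Cl_{g,n}=\exp\Big(\sum_{j\geq1}(2j-2)!\,p_{2j-1}\ch_{2j-1}\Big),
\end{align}
where $\ch_i$ are the Chern characters of the Hodge bundle. The unit is flat if and only if all $\sigma_j$ vanish. We also use the parameters $e_{2j-1}$, $s_j$, and $b_a$ given by
\begin{align*}
\sum_{j\geq1}e_{2j-1}z^{2j-1}=\tanh\sum_{j\geq1}\frac{p_{2j-1}z^{2j-1}}{2j-1},\qquad
s_j=-\frac{\mathrm{B}_{2j}\,p_{2j-1}}{2j(2j-1)},\qquad
\sum_{a\geq0}b_az^a=\exp\Big(-\sum_{j\geq1}\sigma_jz^j\Big),
\end{align*}
where $\mathrm{B}_{2j}$ are the Bernoulli numbers. Two families play a special role.
\begin{itemize}
\item The \emph{Calabi-Yau triple Hodge classes}: all $\sigma_j=0$, and $e_{2j-1}=0$ for $j\geq3$. Equivalently, $\Omega_{g,n}=\Lambda(r_1)\Lambda(r_2)\Lambda(r_3)$ with $r_1r_2+r_1r_3+r_2r_3=0$, where $\Lambda(r)=\sum_i\lambda_ir^i$. There is exactly one such theory for each pair $(p_1,p_3)$.
\item \emph{Pixton's classes}: $\Cl_{g,n}=1$ and $b_a=(2a-1)!!\,\alpha^a$ for some $\alpha\neq0$.
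\end{itemize}

Let $F=\sum_g\epsilon^{2g}F_g(t_0,t_1,\dots)$ be the generating series of the integrals of $\Omega_{g,n}$ against $\psi$ classes, and let $\p_a=\p/\p t_a$. It is obtained from the corresponding series $F^{\Cl}$ by the shifts $t_{a+1}\mapsto t_{a+1}-b_a$, $a\geq1$, see~\cite{MZ}. The function $\tau=\exp(F^{\Cl}/\epsilon^2)$ satisfies the equations of~\cite{FP}:
\begin{align}\label{eq:FP}
\frac{\p\tau}{\p s_j}=\Big(\sum_{a\geq0}(t_a-\delta_{a,1})\p_{a+2j-1}-\frac{\epsilon^2}{2}\sum_{a+a'=2j-2}(-1)^a\p_a\p_{a'}\Big)\tau .
\end{align}
For $s_1=s_2=\dots=0$ it is a KdV tau function~\cite{Kontsevich}.

Put $u=\p_0^2F_0$ and $\varphi=\p_0^2F$. The series $\p_0^i\varphi$, $i\geq 0$, are formal coordinates on the space of times. We use the following facts from~\cite{BPS} and~\cite[Thms.~1.3 and~1.5]{DLYZ}; they are not affected by the shift of times.
\begin{itemize}
\item[(F1)] We have $\p_a\p_{a'}F_0=u^{a+a'+1}/(a!\,a'!\,(a+a'+1))$ and $F_1=\frac1{24}(\log\p_0u+p_1u)$. For $g\geq2$, $F_g$ is a polynomial in $(\p_0u)^{\pm1},\p_0^2u,\dots$ of differential degree $2g-2$. It does not contain $u$ itself by the string equation.
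\item[(F2)] We have $\p_a\p_{a'}F=\Theta_{aa'}(\varphi,\p_0\varphi,\dots)$, where the coefficient of $\epsilon^{2g}$ in $\Theta_{aa'}$ is a differential polynomial of differential degree $2g$. It is polynomial in the $s_j$ and independent of the $\sigma_j$.
\item[(F3)] If $L_\varphi=\sum_i\frac{\p\varphi}{\p(\p_0^iu)}\p_0^i$, then the coefficients of $L_\varphi\p_0L_\varphi^*$ are differential polynomials in $\varphi$ in each order in $\epsilon$.
\end{itemize}

\section{Constancy and finiteness of the Poisson bracket}\label{sec:statements}

The spatial derivative of the hierarchy is the constant vector field that occurs in the string equation for $F$. We set
\begin{align*}
\p_x\coloneqq\sum_{a\geq0}b_a\p_a,\qquad b(u)\coloneqq\sum_{a\geq0}b_a\frac{u^a}{a!},\qquad
v\coloneqq\p_x\p_0F_0=\int_0^ub,\qquad w\coloneqq\p_x\p_0F,
\end{align*}
and $v_i=\p_x^iv$, $w_i=\p_x^iw$. Since $\p_xu=b(u)\p_0u$, (F1) expresses $w$ in terms of the $v_i$. The \emph{Dubrovin-Zhang bracket} is the operator
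\begin{align*}
\rP\coloneqq L\p_xL^*,\qquad L=\sum_i\frac{\p w}{\p v_i}\p_x^i,
\end{align*}
written in the variables $w_i$. For a flat unit we have $\p_x=\p_0$ and $w=\varphi$, and $\rP$ is the operator studied in~\cite{DLYZ,BCMS}. For a non-flat unit we follow the recipe that Liu, Qu, and Zhang~\cite{LQZ} use in the homogeneous case.

The operator $\rP$ is Poisson, it is preserved by all flows $\p_a$, and
\begin{align}\label{eq:Ham}
\p_aw=\rP\,\frac{\delta}{\delta w}\int\p_x\p_{a+1}F\,dx,\qquad \rP(1)=0 .
\end{align}
Indeed, all this is immediate for $\epsilon=0$, and it survives the change of variables $v\mapsto w$, since the higher genus parts of $w$ and of $\p_x\p_{a+1}F$ are total $x$-derivatives.

We also need $\rP$ to be polynomial. For a flat unit this is (F3). In general it is a statement on a linear reciprocal transformation, cf.~\cite{LWZ}. We include a proof, which uses the adjoint linearized equation in the spirit of~\cite{KKVV}.

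\begin{lemma}
The coefficient of $\epsilon^{2g}$ in $\rP$ is a differential operator over $\CC[[w_0]][w_1,w_2,\dots]$, homogeneous of differential degree $2g+1$.
\end{lemma}

\begin{proof}
The homogeneity follows from (F1). All rings and modules below are completed in $\epsilon$. Let $\cA$ be the ring of differential polynomials in $\varphi$ with respect to $\p_0$. By (F2) it contains $w$ and is preserved by $\p_x$. Modulo $\epsilon$ we have $w=\int_0^\varphi b$ and $\p_x\varphi=b(\varphi)\p_0\varphi$, so $\cA$ is also the ring of differential polynomials in $w$ with respect to $\p_x$. Write $\p_x\delta\varphi=K\delta\varphi$ with $K\in\cA[\p_0]$.

Let $\vartheta$ be an indeterminate subject to $\p_x\vartheta=b(u)\p_0\vartheta$. Put $\vartheta^\varphi=(L_\varphi^*)^{-1}\vartheta$ and $\vartheta^w=(L^*)^{-1}\vartheta$. We have $\p_x(\vartheta\,\delta u)=\p_0(\vartheta\,\delta v)$, and $\vartheta^\varphi\delta\varphi=\vartheta\,\delta u+\p_0Y$ for a bilinear expression $Y$. Thus
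\begin{align*}
\p_x(\vartheta^\varphi\delta\varphi)=\p_0J,\qquad J\coloneqq\vartheta\,\delta v+\p_xY\equiv\vartheta^w\delta w\pmod{\operatorname{Im}\p_x}.
\end{align*}
Reduction modulo $\operatorname{Im}\p_0$ gives $\p_x\vartheta^\varphi=-K^*\vartheta^\varphi$. Hence $\p_0J=\vartheta^\varphi K\delta\varphi-(K^*\vartheta^\varphi)\delta\varphi$, so $J$ is bilinear over $\cA$ in the $\p_0$-derivatives of $\vartheta^\varphi$ and $\delta\varphi$. These span the same $\cA$-modules as the $\p_x$-derivatives of $\vartheta^\varphi$ and $\delta w$, as one sees modulo $\epsilon$. Integrating $J$ by parts in $x$, we get $\vartheta^w=M\vartheta^\varphi$ with $M=1+O(\epsilon^2)\in\cA[\p_x]$.

Finally, the substitution $\delta u\mapsto\p_0\vartheta$ commutes with $\p_0$ and $\p_x$. It sends $\delta\varphi$ to $L_\varphi\p_0L_\varphi^*\vartheta^\varphi$, and $\delta w$ to $\rP\vartheta^w=\rP M\vartheta^\varphi$. Since $\delta w\in\cA[\p_0]\delta\varphi$, (F3) gives $\rP M\in\cA[\p_x]$, and so $\rP\in\cA[\p_x]$.
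\end{proof}

We write all operators with the powers of $\p_x$ on the right. The \emph{quasilinear part} of $\rP$ is the sum of its terms of degree at most one in $w_1,w_2,\dots$. Every constant operator satisfies the following conditions on the genus, the jets, the order, and the degree.
\begin{itemize}
\item[(G)] For all but finitely many $g$, the coefficient of $\epsilon^{2g}$ in the quasilinear part of $\rP$ is constant.
\item[(J)] $\rP$ depends on only finitely many of the variables $w_i$.
\item[(O)] For all but finitely many $i$, the coefficient of $\p_x^i$ in $\rP$ is constant.
\item[(D)] The monomials in the $w_i$ that occur in $\rP$ have bounded degree.
\end{itemize}

\begin{theorem}\label{thm:flat}
For a theory~\eqref{eq:CohFT} with a flat unit the following are equivalent.
\begin{enumerate}
\item The theory is a Calabi-Yau triple Hodge class.
\item $\rP$ is constant.
\item $\rP$ contains no monomial of the form $\epsilon^{2g}w_4\p_x^{2g-3}$.
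\item $\rP$ satisfies at least one of the conditions \textup{(G), (J), (O), (D)}.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is~\cite[Prop.~3.2]{BCMS}, where it is derived from~\cite{LYZZ}, and we use it. The implication $(2)\Rightarrow(1)$ is~\cite[Thm.~5.1]{BCMS}, and we do not use it.

\begin{theorem}\label{thm:nonflat}
For a theory~\eqref{eq:CohFT} with a non-flat unit the following are equivalent.
\begin{enumerate}
\item The theory is one of Pixton's classes.
\item $\rP$ is constant.
\item $\rP$ satisfies at least one of the conditions \textup{(G), (J), (O)}.
\end{enumerate}
In this case $\rP=\p_x/\cS(2\sqrt\alpha\,\epsilon\p_x)$, where $\cS(z)=(e^{z/2}-e^{-z/2})/z$.
\end{theorem}

Together the two theorems list all semi-simple rank-one CohFTs with a constant bracket.

\begin{remark}
Thm.~\ref{thm:flat} is sharp in two respects. First, $w_0,\dots,w_3$ never occur linearly (Lemma~\ref{lem:w4}), so $w_4$ cannot be replaced by a lower jet variable. Second, the finite exceptional set in (G) cannot be replaced by a set of small positive density. Indeed, for dimensional reasons the linear terms in genus $g$ have degree $g+1$ in the $e_i$, where $\deg e_i=i$. If $e_{2j-1}$ is the only non-zero parameter, they vanish unless $2j-1$ divides $g+1$.

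We leave two questions open: whether (D) can be added to Thm.~\ref{thm:nonflat}, and whether, for a flat unit, the constancy of the full coefficient of $\epsilon^{2g}$ for a single $g$ implies $e_5=\dots=e_{2g-1}=0$.
\end{remark}

\section{Formula for the quasilinear part of the bracket}\label{sec:formula}

\subsection{Symbols}
We use the Gelfand-Dickey symbolic calculus. We usually set $\epsilon=1$, since $\epsilon$ is restored by homogeneity. From now on $u$ is a formal parameter, and $\Bbbk\coloneqq\CC((u))$. Evaluate $\rP$ at $w=v(u)+\gamma_1e^{z_1x}+\gamma_2e^{z_2x}$, where $\gamma_1^2=\gamma_2^2=0$, and write
\begin{align*}
e^{-yx}\,\rP e^{yx}=\Pi_0(y)+\sum_{i=1}^2\gamma_ie^{z_ix}\,\Pi_1(z_i,y)+\gamma_1\gamma_2e^{(z_1+z_2)x}\,\Pi_2(z_1,z_2,y).
\end{align*}
The $\Pi_n$ are power series over $\CC[[u]]$, and genus $g$ contributes their components of degree $2g+1$. The series $\Pi_0$ and $\Pi_1$ encode the quasilinear part of $\rP$, and (G) says that $\Pi_1$ is a polynomial.

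The skew-symmetry and the first two orders of the Jacobi identity read
\begin{align}
&\Pi_1(y_1,y_2)=-\Pi_1(y_1,y_3),\qquad \sum_{\mathrm{cyc}}\Pi_0(y_1)\Pi_1(y_1,y_2)=0,&&y_1+y_2+y_3=0,\label{eq:Jac1}\\
&\sum_{\mathrm{cyc}}\big(\Pi_0(y_1)\Pi_2(y_1,z,y_2)+\Pi_1(z,y_1)\Pi_1(z+y_1,y_2)\big)=0,&&y_1+y_2+y_3=-z,\label{eq:Jac2}
\end{align}
with the sums over the cyclic permutations of $y_1,y_2,y_3$. By $\rP(1)=0$ and the skew-symmetry, $\Pi_1(z,y)$ is divisible by $y(y+z)$.

\subsection{Two-soliton solutions}
Let $\sum_iR_iz^i=\exp\sum_js_jz^{2j-1}$. Introduce a variable $k$ and put
\begin{align*}
X\coloneqq\frac{k^2}8,\qquad
\xi_a(k)\coloneqq\sum_{i\geq0}\frac{R_i\,k^{2a+2i+1}}{4^{a+i}(2a+2i+1)!!}\quad(a\geq-1),\qquad
\eta\coloneqq\xi_0,\qquad \nu\coloneqq\xi_{-1}.
\end{align*}
These series satisfy $\p_X\xi_{a+1}=\xi_a$ and $\p\xi_a/\p s_j=\xi_{a+2j-1}$. Define also
\begin{align*}
&V(k_1,k_2)\coloneqq-\sum_{j\geq1}s_j\sum_{\substack{a+a'=2j-2\\ a,a'\geq0}}(-1)^a\int_0^1\xi_a(k_1)\xi_{a'}(k_2)\big|_{s\mapsto\lambda s}\,d\lambda,\\
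&A(k_1,k_2)\coloneqq\Big(\frac{k_1-k_2}{k_1+k_2}\Big)^2e^{V(k_1,k_2)},\qquad\qquad Q(k)\coloneqq k^4e^{-V(k,k)}.
\end{align*}
The power series $V$ is symmetric, and odd in each variable.

\begin{lemma}\label{lem:soliton}
Let $E_i=\gamma_i\exp\sum_{a\geq0}\xi_a(k_i)t_a$, where $\gamma_1^2=\gamma_2^2=0$. Then $\tilde F=E_1+E_2+(A-1)E_1E_2$ satisfies all equations $\p_a\p_{a'}\tilde F=\Theta_{aa'}(\p_0^2\tilde F,\p_0^3\tilde F,\dots)$.
\end{lemma}

\begin{proof}
We use a deformation argument as in~\cite{BPS}. We may assume that only finitely many $s_j$ are non-zero. Replace $s$ by $\lambda s$, so that Eq.~\eqref{eq:FP} becomes an evolution equation in $\lambda$. The function $e^{\tilde F}=1+E_1+E_2+AE_1E_2$ solves this equation once each $\gamma_i$ is multiplied by a suitable invertible series in $k_i$ and $\lambda$. Indeed, the terms linear in the times match because $\p\xi_a/\p s_j=\xi_{a+2j-1}$, and the mixed terms of the second order operator match by the definition of $V$.

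Let $F$ be the logarithm of any solution, and let $F_I$ be one of its derivatives of order at least two in the times. Differentiating the equation, we find
\begin{align*}
\p_\lambda F_I=\sum_ac_a\p_aF_I+G_I .
\end{align*}
Here the $c_a$ do not depend on $I$, and $G_I$ is a universal polynomial in the derivatives of order at least two. Therefore the ideal of all relations among $\lambda$ and the $F_I$ that hold for $F^{\Cl}$ is preserved by the $\p_a$ and by $\p_\lambda+\sum_IG_I\,\p/\p F_I$. So if all these relations hold for $\tilde F$ modulo $\lambda^n$, $n\geq1$, then so do their derivatives in $\lambda$, and they hold modulo $\lambda^{n+1}$. For $\lambda=0$ they are consequences of the equations (F2) of the KdV hierarchy, since the $\p_0^i\varphi$ are independent. They hold for $\tilde F$ because $e^{\tilde F}$ is then the two-soliton KdV tau function~\cite{Hirota}.
\end{proof}

\begin{lemma}\label{lem:A}
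We have $4(X_1-X_2)^2A\,|_{k_1=-k_2=k}=Q(k)$ and $\p_X\log Q=\nu^2$. The expansion of $A$ in powers of $k_1$ is
\begin{align}\label{eq:A}
A(k_1,k_2)=\exp\Big(-\sum_{a\geq0}(-1)^a\xi_a(k_1)\,(\p_X^a\nu)(k_2)\Big).
\end{align}
\end{lemma}

\begin{proof}
The first claim is immediate. Next, we have the Rauch-type identity
\begin{align*}
(\p_{X_1}+\p_{X_2})\log A=-\nu(k_1)\nu(k_2).
\end{align*}
Indeed, for $s=0$ both sides equal $-16/(k_1k_2)$. Along the path $\lambda s$ both sides have the derivative $-\sum_js_j\big(\nu(k_1)\xi_{2j-2}(k_2)+\xi_{2j-2}(k_1)\nu(k_2)\big)$, since the sum over $a+a'=2j-2$ telescopes.

The vector field $\p_{X_1}+\p_{X_2}$ kills $X_1-X_2$ and is tangent to the line $k_1=-k_2$, which gives the second claim. Finally, both sides of~\eqref{eq:A} satisfy the identity above and are equal to $1$ at $k_1=0$. This determines the coefficients of all powers of $k_1$ recursively.
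\end{proof}

\subsection{Formula for the symbols}
Put $b=b(u)$ and
\begin{align*}
y\coloneqq\sum_{a\geq0}b^{(a)}(u)\,\xi_a(k)=bk+O(k^3).
\end{align*}
We regard $X,\xi_a,\eta,\nu,Q$ as series in $y$, and $A$ as a function of $y_1,y_2$. A prime denotes $\p_y$.

\begin{proposition}\label{prop:formula}
Let $c=4X'/Q$ and $G(z,y)=c(y)\,\eta(y)\big(\eta(y)+\eta(z)\big)\big(A(z,y)-1\big)$. Then
\begin{align}\label{eq:formula}
\Pi_0(y)=y^2\eta(y)^2c(y),\qquad
\Pi_1(z,y)=\frac{y(y+z)}{z\,\eta(z)}\big(G(z,y)+G(-z,y+z)\big).
\end{align}
\end{proposition}

\begin{proof}
By (F1), the expansion of $\rP$ at $w=v(u)$ is the operator constructed from the numbers $b^{(a)}(u)$ in place of $b_a$. So we may work at $w=0$, provided that we do not use $b_0=1$. On the solution of Lemma~\ref{lem:soliton} we have $\p_xE_i=y_iE_i$, hence
\begin{align*}
w=\tilde E_1+\tilde E_2+B(y_1,y_2)\tilde E_1\tilde E_2,\qquad \tilde E_i=y_i\eta_iE_i,\qquad
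B=\frac{(y_1+y_2)(\eta_1+\eta_2)(A-1)}{y_1\eta_1\,y_2\eta_2},
\end{align*}
where $\eta_i=\eta(y_i)$.

Let $H_1(y)$ and $H_2(y_1,y_2)$ be the linear and the quadratic symbol of the Hamiltonian density $\p_x\p_2F$, considered as a differential polynomial in $w$. Evaluating it on this solution, we get $H_1=\xi_2/\eta$ and
\begin{align*}
y_1\eta_1\,y_2\eta_2\,H_2(y_1,y_2)=(y_1+y_2)(A-1)\big(\xi_2(y_1)+\xi_2(y_2)-H_1(y_1+y_2)(\eta_1+\eta_2)\big).
\end{align*}
For an odd series $f$, the ratio $(f(y_1)+f(y_2))/(X_1-X_2)$ restricts to $\p_Xf$ on the line $y_1=-y_2=y$. Since $H_1(0)=0$, Lemma~\ref{lem:A} gives $y^2\eta^2H_2(y,-y)=\xi_1Q/(4X')$. The linear part of Eq.~\eqref{eq:Ham} for $a=1$ is $\xi_1(y)=\Pi_0(y)H_2(y,-y)$. This proves the first formula.

The same solution shows that the flow $\p_1w$ has the linear symbol $\xi_1$ and the quadratic symbol $\Delta B$, where $\Delta(y_1,y_2)=\xi_1(y_1)+\xi_1(y_2)-\xi_1(y_1+y_2)\neq0$. If $K$ is the linearization of this flow, the invariance of $\rP$ means that $\p_1\rP=K\rP+\rP K^*$. The part of this identity that is linear in $w$ is
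\begin{align*}
\Delta(z,y)\,\Pi_1(z,y)=(\Delta B)(z,y)\,\Pi_0(y)+(\Delta B)(z,-y-z)\,\Pi_0(y+z).
\end{align*}
Since $\Delta(z,-y-z)=\Delta(z,y)$ and $B(z,-y-z)=B(-z,y+z)$, the second formula follows.
\end{proof}

\begin{example}
For a flat unit we have $y=\eta$, so that $\p_X=\nu\p_y$ and $\nu=Q'/Q$. In particular, the series $\nu(y)=1/X'$ determines $\eta(k)$, and hence the theory. Eq.~\eqref{eq:formula} becomes
\begin{align}\label{eq:flat}
\Pi_0=\frac{4y^4}{Q'},\qquad
\Pi_1=\frac{y^2(y+z)^2}{z^2}\big(\hat G(z,y)+\hat G(-z,y+z)\big),\qquad
\hat G(z,y)=\frac4{Q(y)}\cdot\frac{A(z,y)-1}{\nu(y)}.
\end{align}
We have $Q=y^4+\frac23s_1y^6+\frac15s_1^2y^8+\dots$, hence $\Pi_0=y-s_1y^3+\frac35s_1^2y^5+\dots$, in agreement with~\cite[Example~1.6]{DLYZ}.
\end{example}

\subsection{Example: Pixton's classes}

\begin{proposition}\label{prop:Pixton}
For Pixton's class with the parameter $\alpha=\lambda^2$ we have $\rP=\p_x/\cS(2\lambda\epsilon\p_x)$.
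\end{proposition}

\begin{proof}
Here $\eta=k$ and $Q=k^4$, and at $u=0$ we have $k=\frac2\lambda\tanh\frac{\lambda y}2$. So $\Pi_0=y^2k'/k=y/\cS(2\lambda y)$ at $u=0$, and the two operators agree at $w=0$.

The operator $T=e^{\lambda\epsilon\p_x}$ is the Miwa shift $t_a\mapsto t_a+\epsilon(2a-1)!!\lambda^{2a+1}$. Since $\tau=\exp(F/\epsilon^2)$ is a KdV tau function, $\psi=e^{-t_0/(\lambda\epsilon)}\,T\tau/\tau$ satisfies $(\epsilon^2\p_0^2+2\varphi)\psi=\lambda^{-2}\psi$. Put $W=\cS(\lambda\epsilon\p_x)w$. Then $\epsilon\p_0\log\psi=\lambda T^{1/2}W-\lambda^{-1}$ and $\lambda\epsilon\p_0W=(T^{1/2}-T^{-1/2})\varphi$. The equation for $\psi$ becomes $(T^{1/2}+T^{-1/2})\varphi=2W-\alpha W^2$, and we obtain the dressing chain in its Hamiltonian form, cf.~\cite{VS}:
\begin{align*}
\p_0W=\frac2{\lambda\epsilon}\tanh\Big(\frac{\lambda\epsilon\p_x}2\Big)\frac{\delta}{\delta W}\int\Big(\frac{W^2}2-\frac{\alpha W^3}6\Big)dx .
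\end{align*}
In the variable $w$ the constant Poisson operator in this equation is $\p_x/\cS(2\lambda\epsilon\p_x)$.

Thus $\rP-\p_x/\cS(2\lambda\epsilon\p_x)$ is preserved by the flow $\p_0$. Suppose it is non-zero, and let $n\geq1$ be its lowest degree in $w_0,w_1,\dots$. The invariance says that the symbol of the part of degree $n$ is annihilated by $\eta(z_1)+\dots+\eta(z_n)+\eta(y)-\eta(z_1+\dots+z_n+y)$. This series is non-zero, since $\eta$ is not linear, and we have a contradiction.
\end{proof}

\section{Obstructions to finiteness}\label{sec:obstructions}

We first compute the leading coefficient of $\Pi_1$ for a flat unit. We then extract from the Jacobi identity what the conditions (G), (J), (O), and (D) imply, and combine this with Prop.~\ref{prop:formula}.

\subsection{The coefficient of \texorpdfstring{$w_4$}{w4}}

\begin{lemma}\label{lem:w4}
For a flat unit we have $\Pi_1(z,y)=-\dfrac{y^4\,\cW}{180\,Q}\,z^4+O(z^5)$, where
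\begin{align*}
\cW=\nu''''+2\nu\nu'''+11\nu'\nu''+7\nu\nu'^2+2\nu^2\nu''+\nu^3\nu'+p_1(\nu''+\nu\nu').
\end{align*}
\end{lemma}

\begin{proof}
We have $\xi_0(z)=z$, $\xi_1(z)=\frac{z^3}{12}+\frac{p_1z^5}{720}+O(z^7)$, and $\xi_2(z)=\frac{z^5}{240}+O(z^7)$. By~\eqref{eq:A}, $(A-1)/\nu=\sum_{j\geq 1}f_jz^j$, where
\begin{gather*}
f_1=-1,\qquad f_2=\frac\nu2,\qquad f_3=\frac{\nu'}{12}-\frac{\nu^2}6,\qquad f_4=\frac{\nu^3}{24}-\frac{\nu\nu'}{12},\\
f_5=\frac{p_1\nu'}{720}-\frac{\nu'^2+\nu\nu''}{240}+\frac{\nu^2\nu'}{24}-\frac{\nu^4}{120},\qquad
f_6=-\frac{p_1\nu\nu'}{720}+\frac{\nu\nu'^2+\nu^2\nu''}{240}+\frac{\nu\nu'^2}{288}-\frac{\nu^3\nu'}{72}+\frac{\nu^5}{720}.
\end{gather*}
After the shift $y\mapsto y-z/2$, the sum $\hat G(z,y)+\hat G(-z,y+z)$ becomes twice the even part in $z$ of $\hat G(z,y-z/2)$. For even $n$ its coefficient of $z^n$ is therefore
\begin{align*}
\frac8Q\sum_{j=1}^n\frac{(-1/2)^{n-j}}{(n-j)!}(\p_y-\nu)^{n-j}f_j .
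\end{align*}
The sum vanishes for $n=2$ and $n=4$. For $n=6$ we evaluate it by Horner's rule. The successive values for $j=2,\dots,6$, multiplied by $2880$, are
\begin{gather*}
3\nu,\qquad 7\nu^2-2\nu',\qquad 8\nu^3-14\nu\nu'-2\nu'',\\
4\nu^4-22\nu^2\nu'-8\nu'^2-6\nu\nu''-2\nu'''-2p_1\nu',\qquad -2\cW .
\end{gather*}
It remains to substitute the result in~\eqref{eq:flat}.
\end{proof}

\begin{corollary}\label{cor:w4}
In Thm.~\ref{thm:flat}, condition \textup{(3)} implies condition \textup{(1)}.
\end{corollary}

\begin{proof}
Condition (3) says that $\nu=4/y+O(y)$ solves $\cW=0$. The series $\tilde\nu$ of the Calabi-Yau class with the same $p_1$ and $p_3$ solves the same equation, because its bracket is constant. The coefficient of $y^{2j-1}$ in $\nu$ has degree $j$ in the $p_i$, where $\deg p_i=i$, so $\nu-\tilde\nu=O(y^9)$. If $\nu-\tilde\nu=Cy^N+\dots$ with $C\neq0$, then the coefficient of $y^{N-4}$ in the difference of the two equations is $CN(N+2)(N^2-25)$. This is non-zero for $N\geq9$. Hence $\nu=\tilde\nu$, and the two theories coincide.
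\end{proof}

\subsection{Consequences of the Jacobi identity}

\subsubsection{Bounds on the genus, the jets, or the order}

\begin{lemma}\label{lem:three}
Let $\Phi_1,\Phi_2,\Phi_3$ be formal power series over $\Bbbk$ on the plane $y_1+y_2+y_3=0$, with $\Phi_1+\Phi_2+\Phi_3=0$. Suppose that each $\Phi_i$, written in the coordinates $(y_i,y_{i+1})$, has degree at most $d$ in $y_{i+1}$. Then all $\Phi_i$ are polynomials of degree at most $3d+1$.
\end{lemma}

\begin{proof}
In the coordinates $(y_1,y_2)$, the component of degree $n$ of $\Phi_3=-\Phi_1-\Phi_2$ has at most $2d+2$ monomials and is divisible by $(y_1+y_2)^{n-d}$. A non-zero polynomial in one variable with at most $2d+2$ monomials has no non-zero root of multiplicity $2d+2$ or more. This is Haj\'os' lemma, a consequence of the non-vanishing of the Vandermonde determinant. So the component vanishes for $n\geq3d+2$. The same argument applies to $\Phi_1$ and $\Phi_2$.
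\end{proof}

\begin{lemma}\label{lem:rational}
Each of the conditions \textup{(G), (J), (O)} implies the following one.
\begin{itemize}
\item[(R)] The coefficient of each power of $z$ in $\Pi_1(z,y)$ is a polynomial in $y$, and either $\Pi_1=0$ or $\Pi_0\in\Bbbk(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (J), $\Pi_1(y_1,y_2)$ has bounded degree for fixed $y_2$, and by the skew-symmetry also for fixed $y_3$. So it is a polynomial, and (G) holds.

Under (G) or (O), $\Pi_1(z,y)$ has bounded degree in $y$, which gives the first half of (R). By~\eqref{eq:Jac1} and Lemma~\ref{lem:three}, $\pi(z,y)\coloneqq\Pi_0(z)\Pi_1(z,y)$ is a polynomial. Assume $\Pi_1\neq0$. It suffices to show that $\Pi_1$ is rational, and under (G) there is nothing to prove.

Under (O), $\Pi_2$ also has bounded degree in its last argument. Denote the summand in~\eqref{eq:Jac2} by $\Phi(y_1,y_2;z)$. Replace each $y_i$ by $y_i-z/3$ and apply Lemma~\ref{lem:three} to the coefficient of each power of $z$. This shows that $\Phi$ has bounded degree in $y_1$. Since $\Pi_2$ is symmetric in its first two arguments,
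\begin{align*}
\Pi_0(z)\Phi(y_1,y_2;z)-\Pi_0(y_1)\Phi(z,y_2;y_1)=\big(\pi(z,y_1)-\pi(y_1,z)\big)\,\Pi_1(z+y_1,y_2).
\end{align*}
Now apply Lemma~\ref{lem:three}, in the variables $z,y_1,-z-y_1$, to the coefficient of each power of $y_2$. It follows that the right hand side is a polynomial. By~\eqref{eq:Jac1} its first factor equals $-\pi(-z-y_1,z)\neq0$. So $\Pi_1$ is rational.
\end{proof}

\subsubsection{A bound on the degree}
The next statement concerns arbitrary scalar Poisson operators. Those of small order are classified in~\cite{DSKW}, but we need all orders. The recursion for the structure constants in the proof is familiar from the theory of graded filiform Lie algebras, cf.~\cite{Mil}.

\begin{proposition}\label{prop:degree}
Let $H$ be a differential operator whose coefficients are homogeneous polynomials of degree $N\geq1$ in $w_1,w_2,\dots$. If $\p_x^2\circ H\circ\p_x^2$ is a Poisson operator, then $H=0$.
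\end{proposition}

\begin{proof}
The Jacobi identity is quadratic and homogeneous, so the components of a Poisson operator of the highest or the lowest degree, or differential degree, are Poisson. Take a counterexample with minimal $N$. We may assume that it is homogeneous in the differential degree.

Let $U=w_i$, $i\geq1$, be the lowest jet variable in $H$. Then $J=\p_x^{i+2}\circ H\circ\p_x^{i+2}$ is a Poisson operator in the dependent variable $U$. Add a constant to $U$ and take the leading coefficient with respect to this constant. We get a Poisson operator of the form considered in the statement, in the variable $U$, of degree less than $N$. By minimality its degree is zero. So, up to a scalar, $J=U^N\p_x^n+\dots$, and $J$ is homogeneous of differential degree $n$ when $U$ is given degree $0$.

Consider the symbols of $J$ at $U=1$. They satisfy~\eqref{eq:Jac1} and~\eqref{eq:Jac2}. We have $\Pi_0=y^n$ and $\Pi_1(y_1,y_2)=\Gamma(y_3,y_2)$, where $\Gamma$ is a skew-symmetric form of degree $n$ divisible by $y_2^3y_3^3$. It is non-zero, since $\Pi_1(0,y)=Ny^n$. Let $[\,\cdot\,,\cdot\,]$ be the bidifferential operator with constant coefficients and with the symbol $\Gamma$. Eq.~\eqref{eq:Jac2} gives
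\begin{align*}
\sum_{\mathrm{cyc}}\Gamma(y_2+y_3,y_1)\Gamma(y_3,y_2)\in(y_1^n,y_2^n,y_3^n).
\end{align*}
So the polynomials in $x$ of degree less than $n$ form a Lie algebra. In the basis $\chi_p=x^{n-p}/(n-p)!$, $1\leq p\leq n$, we have $[\chi_p,\chi_q]=c_{p,q}\chi_{p+q}$ for $p+q\leq n$. The structure constants have the following properties.
\begin{itemize}
\item[(a)] $c_{p,q}=c_{p+1,q}+c_{p,q+1}$ for $p+q<n$, because $\p_x$ is a derivation.
\item[(b)] The $c_{p,n-p}$ are the coefficients of $\Gamma$. So they do not all vanish, while $c_{1,n-1}=0$.
\item[(c)] $c_{1,2}=0$. Indeed, dividing the cyclic identity in~\eqref{eq:Jac1} by $y_1^3$, we get $y_1^{n-3}\Gamma(y_3,y_2)\in(y_2^n,y_3^n)$, whence $\p_x^{n-3}[\chi_1,\chi_2]=0$.
\end{itemize}

Let $d$ be the least value of $p+q$ with $c_{p,q}\neq0$. By (a), $c_{p,d-p}=(-1)^pC$ for all $p$, with $C\neq0$. The skew-symmetry forces $d=2l+1$. We have $l\geq2$ by (c), and $d<n$ by (b). The alternating sum of the relations (a) for $p+q=d$, $1\leq p\leq l$, gives $c_{1,d}=-lC$, since $c_{l+1,l+1}=0$. Thus $[\chi_1,[\chi_l,\chi_{l+1}]]\neq0$. On the other hand, $[\chi_1,\chi_l]=[\chi_1,\chi_{l+1}]=0$, since $l+2<d$. This contradicts the Jacobi identity.
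\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
We know that $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ and $(2)\Rightarrow(4)$. It remains to show that (4) implies (2) or (3).

\subsubsection{Condition \textup{(D)}}
By (F1), $\rP$ does not depend on $w_0$, and $L=1+\p_x^2\circ M$, where $M(1)$ is a constant. So $L^*(x)=x$ and $L(1)=1$, and $\rP-\p_x$ annihilates $1$ and $x$. Hence the symbol of the part of $\rP$ of degree $N\geq1$ is divisible by $y^2$, and by the skew-symmetry also by $(y+z_1+\dots+z_N)^2$. In other words, this part has the form $\p_x^2\circ H\circ\p_x^2$.

If $\rP$ is non-constant and satisfies (D), take its part of the highest degree, and in it the term of the lowest order in $\epsilon$. This is a Poisson operator excluded by Prop.~\ref{prop:degree}. So (D) implies (2).

\subsubsection{Conditions \textup{(G), (J), (O)}}
Now (R) holds, and all series are defined over $\CC$. Suppose that $\Pi_1\neq0$. Then $Q'=4y^4/\Pi_0$ is rational. Write
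\begin{align*}
\hat G(z,y)+\hat G(-z,y+z)=\sum_j\hat G_j(y)z^j .
\end{align*}
By~\eqref{eq:A}, each $Q\hat G_j$ is a polynomial in $\nu,\nu',\dots$ without constant term. By (R) and~\eqref{eq:flat}, each $\hat G_j$ lies in $\CC[y^{\pm1}]$.

If $Q$ is transcendental over $\CC(y)$, then all $\hat G_j\in Q^{-1}\CC(y)[Q^{-1}]$ must vanish, contrary to $\Pi_1\neq0$. So $Q$ is algebraic. It has the same derivative as its normalized trace to $\CC(y)$, hence it is rational.

Suppose that $Q$ has a pole of order $n\geq1$ at $y_0\in\CC$. Then $y_0\neq0$. Let $\mu^2=-n$. Near $y_0$ we have
\begin{align*}
(\nu\p_y)^a\nu\sim(-1)^a(2a-1)!!\,\mu^{2a+2}(y-y_0)^{-2a-1},\qquad \frac{4}{Q\nu}\sim C(y-y_0)^{n+1},\quad C\neq0 .
\end{align*}
Put $z=t(y-y_0)$ and let $y\to y_0$ in the coefficient of each power of $t$. By~\eqref{eq:A}, $A(z,y)$ tends to $\big(\frac{2-\mu t}{2+\mu t}\big)^\mu$. Hence $C^{-1}\sum_j\hat G_j(y)(y-y_0)^{j-n-1}t^j$ tends to
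\begin{align*}
\Big(\frac{2-\mu t}{2+\mu t}\Big)^{\mu}-1+(1+t)^{n+1}\bigg(\Big(\frac{2+(2+\mu)t}{2+(2-\mu)t}\Big)^{\mu}-1\bigg).
\end{align*}
This series must be a polynomial in $t$, because the $\hat G_j$ are regular at $y_0$. However, $\mu$ is purely imaginary. So the first summand has branch points $\pm2/\mu$ on the imaginary axis, while the other summands are holomorphic along this axis. This is a contradiction.

Thus $Q$ is a polynomial, of degree at least $4$. As $y\to\infty$ we have $\nu=O(y^{-1})$, and so $\hat G_j=O(y^{-5})$. By~\eqref{eq:flat}, the coefficients of the powers of $z$ in $\Pi_1$ are $O(y^{-1})$. They are polynomials, so they vanish. We conclude that $\Pi_1=0$, which gives (3).\qed

\subsection{Proof of Theorem~\ref{thm:nonflat}}
By Prop.~\ref{prop:Pixton} and Lemma~\ref{lem:rational}, it suffices to show that a theory with a non-flat unit that satisfies (R) is one of Pixton's classes. The series $b(u)$ is now non-constant, so $\beta\coloneqq b_u/b$ is a non-zero element of $\Bbbk$. Here and below a subscript $u$ denotes the derivative at fixed $y$. Put
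\begin{align*}
\nabla=b\,\p_y,\qquad m=\frac{4\eta^2}Q,\qquad h=mX'=\frac{\Pi_0}{y^2},\qquad q=m(1-\nabla\eta),\qquad Z=\frac Q{4\eta^4},\qquad \omega=\frac2\eta-\nu .
\end{align*}
We have $\eta(y)=y/b-\beta(y/b)^3/12+\dots$, so $q$ and $Z$ are power series with $q(0)=\beta$ and $Z(0)=1/4$, while $h=1/y+O(y)$. Lemma~\ref{lem:A} gives $Q'/Q=\nu\eta'=\eta'^2/X'$, and so $\nabla m=(m-q)\omega$.

Let $\cD=\p_u+\theta\p_y$ be the derivative in $u$ at fixed $k$. Its kernel in $\Bbbk((y))=\Bbbk((k))$ is $\CC((k))$, which contains $X,\eta,\nu,m,Z$. We have $[\cD,\p_y]=-\theta'\p_y$, and therefore
\begin{align}\label{eq:theta}
\theta=\sum_{a\geq0}b^{(a+1)}\xi_a=\p_Xy-b\nu=\frac{1-\nabla\eta}{X'}=\frac qh,\qquad h_u=-(\theta h)'=-q'.
\end{align}
In the same way $\cD q=(\theta'-\beta)(m-q)$. Since $\theta(m-q)=bq\nu$ and $\theta m'=q\nu\omega$, this can be rewritten as
\begin{align}\label{eq:qu}
q_u=\nabla(q\nu)-q\nu\omega-\beta(m-q).
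\end{align}

\begin{lemma}\label{lem:qr}
The series $q$ and $r\coloneqq q^2Z+\nabla q/\eta$ are polynomials in $y$. If $\Pi_1=0$, then $q$ and $Z$ do not depend on $y$.
\end{lemma}

\begin{proof}
Let $E$ be the even part in $z$ of $b\,G(z,y-z/2)$. By~\eqref{eq:formula}, (R), and the divisibility of $\Pi_1$ by $y(y+z)$, the coefficients of the powers of $z$ in $E$ are polynomials in $y$. They vanish if $\Pi_1=0$. Eq.~\eqref{eq:A}, with $\xi_1(z)=\eta(z)^3/12+O(z^5)$, gives $b\,G(z,y)=\sum_{j=1}^4g_j(y)\eta(z)^j+O(z^5)$, where
\begin{gather*}
g_1=q-m,\qquad g_2=-\frac{\nabla m}2,\qquad g_3=\frac{m\nabla\nu}{12}+(m-q)\Big(\frac\nu{2\eta}-\frac{\nu^2}6\Big),\\
g_4=\frac1{24}\nabla\Big(m\Big(\frac2{\eta^2}+\frac{2\nu}\eta-\nu^2\Big)\Big).
\end{gather*}
The coefficient of $(z/b)^2$ in $E$ is $g_2-\frac12\nabla g_1=-\frac12\nabla q$. The coefficient of $(z/b)^4$ is
\begin{align*}
g_4-\tfrac12\nabla g_3+\tfrac18\nabla^2g_2-\tfrac1{48}\nabla^3g_1-\tfrac\beta{12}\big(2g_2-\tfrac12\nabla g_1\big)=\tfrac1{24}\nabla I,
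\end{align*}
where $I=m(2/\eta^2+2\nu/\eta-\nu^2)-12g_3-\nabla^2m-\frac12\nabla^2q+\beta(m+q)$. We substitute
\begin{align*}
\nabla^2m=(m-q)\omega^2-\omega\nabla q-(m-q)\nabla\nu-2(m-q)^2Z,\qquad mZ=\eta^{-2},
\end{align*}
and obtain
\begin{align*}
I=2r+\big(q\nu\omega-\nabla(q\nu)+\beta m\big)+\beta q-\tfrac12\nabla^2q
\overset{\eqref{eq:qu}}{=}2r-q_u+2\beta q-\tfrac12\nabla^2q .
\end{align*}
Both claims follow.
\end{proof}

\begin{lemma}\label{lem:const}
The series $q$ and $Z$ do not depend on $y$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $\Pi_1\neq0$ by Lemma~\ref{lem:qr}. So $h$ and $\theta=q/h$ lie in $\Bbbk(y)$, and $\cD$ preserves $\Bbbk(y)$.

\emph{Step 1: $\eta$ is algebraic over $\Bbbk(y)$.} The definitions and the identity $Q'/Q=\eta'^2/X'$ give
\begin{align}\label{eq:three-relations}
Z=\frac r{q^2}-\frac{\nabla q}{q^2}\cdot\frac1\eta,\qquad b\eta'=1-q\eta^2Z,\qquad h\,(4\eta\eta'Z+\eta^2Z')=\eta'^2 .
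\end{align}
The first two equations express $Z$, $\eta'$, and $Z'$ as Laurent polynomials in $\eta$ over $\Bbbk(y)$. Substitute them in the third one. If $r\neq0$, its right hand side has degree $4$ in $\eta$, and its left hand side has degree at most $3$. If $r=0$, then $\nabla q\neq0$, and these degrees are $2$ and at most $1$. In both cases we get a non-trivial equation for $\eta$.

\emph{Step 2: $\theta=\beta f(y)$ with $f\in\CC(y)$.} There is an element $\phi_1\in\Bbbk(y)\setminus\Bbbk$ with $\cD\phi_1=0$. Indeed, if $q'=0$, we can take $Z=r/q^2$. If $q'\neq0$, apply $\cD$ to the first equation in~\eqref{eq:three-relations}. Then either $\cD$ kills $\nabla q/q^2$, or $\eta$ is rational, and we take the respective function.

The rational function $\phi_2=h/\phi_1'$ is also killed by $\cD$. So $\phi_1$ and $\phi_2$ lie in $\CC((k))$. They are algebraically dependent over $\Bbbk$, and hence, expanding a relation in $u$, over $\CC$. Let $\Sigma$ be the smooth projective complex curve with the function field $\CC(\phi_1,\phi_2)$. Over $\Bbbk$ it is dominated by the $y$-line, so it has genus $0$. The form $\phi_2\,d\phi_1$ pulls back to $h\,dy$, which has a non-zero residue at $y=0$. So $\phi_2\,d\phi_1$ has at least two poles on $\Sigma$. Choose a coordinate $\phi$ on $\Sigma$ whose zero and pole are two of them.

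All zeros and poles of $\phi\in\Bbbk(y)$ are then poles of $h\,dy$. The latter lie in $\CC\cup\{\infty\}$: by~\eqref{eq:theta} $h_u$ is a polynomial, so the proper fractional part of $h$ does not depend on $u$. Thus $\phi$ is the product of an element of $\Bbbk$ and an element of $\CC(y)$, and so is $\theta=-\phi_u/\phi'$. As $\theta=\beta y+O(y^3)$, the claim follows, with an odd function $f=y+O(y^3)$.

\emph{Step 3: $f=y$.} Let $Y=y+O(y^3)\in\CC[[y]]$ be the odd solution of $fY'=Y$, and write $Y'=\sum_iC_iY^{2i}$, $C_0=1$. The series $K=Y/b=k+O(k^3)$ is killed by $\cD$, so $K/\nu=\sum_{i\geq1}d_iK^{2i}$ with $d_i\in\CC$ and $d_1=1/4$. Multiplying $\theta=\p_Xy-b\nu$ by $Y'/b$, we get
\begin{align*}
\nu\sum_iC_ib^{2i}K^{2i}=\p_XK-\beta K .
\end{align*}
Applying $\cD$, we find $2iC_i\beta b^{2i}=-\beta_ud_i$ for all $i\geq1$. If $C_i\neq0$ for some $i\geq2$, then $\beta_u\neq0$, and both $b^{2i}$ and $b^2$ are constant multiples of $\beta_u/\beta$. This is impossible, since $b$ is non-constant. So $Y'=1+C_1Y^2$, and $f=Y/Y'=\sin(2\sqrt{C_1}\,y)/(2\sqrt{C_1})$. This function is rational only for $C_1=0$, when it is equal to $y$.

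\emph{Step 4: the behavior at infinity.} By Step 3 and~\eqref{eq:theta},
\begin{align*}
\frac{Q'}Q=\frac{\beta y\,\eta'^2}{1-b\eta'},\qquad Q=\frac{4\eta^2(1-b\eta')}q .
\end{align*}
By Step 1 we can expand $\eta$ and $Q$ in Puiseux series at $y=\infty$. Let $\deg$ denote the leading exponent. Since $\deg(Q'/Q)\leq-1$, the first equation forces $\deg\eta'\leq-1$. A derivative has no term $y^{-1}$, so $\deg\eta'<-1$ and $\deg\eta\leq0$. Then $\deg(Q'/Q)<-1$, that is, $\deg Q=0$. The second equation now gives $0\leq\deg q=2\deg\eta\leq0$. Hence $q$ is constant in $y$, and the polynomial $Z=r/q^2=Q/(4\eta^4)$ has degree $0$. This contradicts our assumption.
\end{proof}

We can now complete the proof. By Lemma~\ref{lem:const}, $Z=1/4$ and $q=\beta$. The first equality says that $Q=\eta^4$, so $\p_X\eta=\nu=4/\eta$ by Lemma~\ref{lem:A}. Thus $\eta^2=8X=k^2$, all $s_j$ vanish, and $\Cl_{g,n}=1$. The second equality then reads $bk'=1-\beta k^2/4$. At $u=0$, with $\alpha=b_1$, it gives
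\begin{align*}
\sum_{a\geq0}\frac{b_a\,k^{2a}}{4^a(2a-1)!!}=\frac{dy}{dk}=\frac1{1-\alpha k^2/4}.
\end{align*}
Hence $b_a=(2a-1)!!\,\alpha^a$, and $\alpha\neq0$ because the unit is not flat.\qed

\end{document}
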